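\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{The Brown--Walker conjecture in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
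\maketitle

\begin{abstract}
Brown and Walker conjectured that the Beilinson monad of a nonzero complex of coherent sheaves on a smooth non-Fano hypersurface in $\PP^n$ has total rank at least $2^{e+1}$, where $e=\lfloor n/2\rfloor$. On every smooth hypersurface of degree at least $2^{e-1}n^3$, we prove this for all complexes in characteristic two and for all sheaves in any characteristic. We determine the sheaves for which equality holds, and we obtain a weaker exponential bound for complexes in any characteristic. The proofs rest on the fact that a monad of small rank has small support. The same fact gives the Buchweitz--Greuel--Schreyer bound on the size of a graded matrix factorization in characteristic two, provided that its generator degrees are close to each other modulo the degree of the hypersurface.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field and let $S=k[x_0,\dots,x_n]$, where $n\geq 2$. We fix a form $f\in S$ of degree $d$ which defines a smooth hypersurface $X\subset\PP^n$, and we put $e=\lfloor n/2\rfloor$. We are interested in how few line bundles on $\PP^n$ are needed to build an object $\cC$ of the bounded derived category $\Db(X)$. Regarded as an object on $\PP^n$, it is represented by its Beilinson monad, a minimal complex made of the line bundles $\OO,\OO(-1),\dots,\OO(-n)$. The total rank of this complex is
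\[
\rho(\cC)=\sum_{r=0}^n\sum_{j\in\Z}\dim_k H^j\bigl(\PP^n,\cC\otimes\Omega^r_{\PP^n}(r)\bigr).
\]
For example, if $X$ contains a linear space of codimension $e+1$ in $\PP^n$, then the monad of its structure sheaf is a Koszul complex of rank $2^{e+1}$. Brown and Walker \cite[Conjecture 1.3]{BW} predict that, for $d\geq n+1$, there is nothing smaller:
\begin{equation}\label{conj}
\rho(\cC)\geq 2^{e+1}\qquad\text{for every nonzero $\cC$ in $\Db(X)$.}
\end{equation}

This prediction comes from the theory of matrix factorizations. Buchweitz, Greuel and Schreyer \cite{BGS} conjectured a lower bound for the ranks of maximal Cohen--Macaulay modules over a hypersurface, according to which a nontrivial matrix factorization of $f$ consists of matrices of size at least $2^e$. It is shown in \cite[Theorem 1.4]{BW} that the graded version of the latter statement implies (\ref{conj}), and that the two are equivalent when $d=n+1$. The same paper verifies (\ref{conj}) for points and for $\OO_X$. Results towards the conjecture of \cite{BGS} include the linear bound of Bruns \cite{Bruns}, the case of bundles of rank three \cite{Tripathi}, and a linear bound for Ulrich bundles \cite{LRT}. Erman \cite{Erman} proved it for a generic form of given degree and strength.

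In this paper we make no genericity assumption on $X$, but we require the degree to be large:
\begin{equation}\label{degree}
d\geq 2^{e-1}n^3.
\end{equation}
Under this hypothesis we prove (\ref{conj}) for all nonzero complexes if $k$ has characteristic two, and for all nonzero coherent sheaves over any $k$ (Theorem \ref{main}). The sheaves attaining the bound are twists of structure sheaves of complete intersections of small degree (Theorem \ref{equality}).

Our second result concerns complexes over an arbitrary $k$. Assuming (\ref{degree}), we show in Theorem \ref{exponential} that
\[
\rho(\cC)^2\geq\binom{n+e}{e}\Big/\binom{n}{e},
\]
so that $\rho(\cC)\geq(27/16)^{n/4-o(n)}$. We do not settle the conjecture in full. The degrees below (\ref{degree}) remain open, and so does the sharp bound for general complexes in characteristic different from two. Proposition \ref{converse} explains the second restriction. Removing it would give the lower bound $2^{\lceil s/2\rceil}$ for the rank of every graded free complex with nonzero finite length homology in $s$ variables, and we know of no exponential bound for this problem in characteristic zero.

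The method also applies directly to matrix factorizations. In characteristic two, we obtain the conjectured size $2^e$ for every nontrivial graded matrix factorization of $f$ whose generator degrees lie, modulo $d$, in an interval of length at most $d/(2^{e-1}n^2)$ (Theorem \ref{mf}).

\medskip

Let us describe the argument. Suppose that the support of $\cC$ has codimension $c$ in $\PP^n$, and localize the monad at the generic point of a component $Y$ of that codimension. The theorems of Walker \cite{Walker} and VandeBogert \cite{V} on total ranks then give $\rho(\cC)\geq2^c$, provided that $\cC$ is a sheaf or the characteristic is two. This is enough when $c\geq e+1$. Our task is to deal with large supports, and we prove that
\[
c\leq e\quad\Longrightarrow\quad\rho(\cC)>4d/n^3
\]
for every $\cC$ and in every characteristic. The complex may be far from reduced along $Y$, and its Euler characteristic there may vanish. We therefore work with equations of $Y$ rather than with cycle classes. There are three steps:
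\begin{enumerate}[(I)]
\item Find a complete intersection of small degree which has $Y$ as a component (\emph{ideals of minors}).
\item Deduce that the reduced variety $Y$ is generically cut out by forms of small degree (\emph{Hilbert functions}).
\item Show that these forms cannot all have degree less than $d$ (\emph{deformations of $f$}).
\end{enumerate}

Section \ref{sect.prelim} states the results which we take from the literature. The three steps are carried out in Section \ref{sect.rank}. Section \ref{sect.complexes} treats complexes in arbitrary characteristic, and Section \ref{sect.appl} contains the case of equality and the application to matrix factorizations.

\medskip

\emph{Conventions.} A \emph{graded free complex} $G$ is a bounded complex of finitely generated graded free modules whose differentials $\partial_i\colon G_i\to G_{i-1}$ have degree zero. We write $\rank G=\sum_i\rank G_i$ and $H(G)=\bigoplus_iH_i(G)$, and $\codim G$ is the least height of a prime in $\Supp H(G)$. The complex is \emph{minimal} if its differentials have no nonzero constant entries. A nonzero minimal complex is not exact. The associated complex of sheaves is $\widetilde G$. We write $h(-)$ for the total dimension of the hypercohomology of a complex of sheaves, $\ell$ for length, and $\log$ for the natural logarithm.

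\section{Preliminaries}\label{sect.prelim}

\subsection{Beilinson monads}

By Beilinson's theorem \cite{Beilinson}, every object of $\Db(\PP^n)$ is isomorphic to $\widetilde G$ for a graded free complex $G$ over $S$ whose generators have degrees in $[0,n]$. After splitting off contractible summands, $G$ is minimal. We call such a minimal complex a \emph{monad} for the object.

\begin{lem}\label{monad}
Let $G$ be a monad for a nonzero object $\cC$ of $\Db(X)$. Then $\rank G=\rho(\cC)$, the entries of the differentials have degree at most $n$, and $H(G)$ is nonzero and annihilated by a power of $f$.
\end{lem}

\begin{proof}
Let $0\leq r,j\leq n$. By Bott's formula, $H^q(\PP^n,\Omega^r(r-j))$ is $k$ if $q=j=r$ and is zero otherwise. Hence the hypercohomology spectral sequence of $\widetilde G\otimes\Omega^r(r)$ has a single row, with one copy of $k$ for each generator of $G$ of degree $r$. The differential in this row is given by constant entries of $\partial$, so it vanishes. Summing over $r$ gives $\rank G=\rho(\cC)$. The bound on the entries is clear. The sheaves associated with the modules $H_i(G)$ are not all zero, and they are annihilated by $f$. This gives the last assertion.
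\end{proof}

\subsection{Total ranks over regular local rings}

Let $R$ be a regular local $k$-algebra of dimension $c$. Let $P$ be a bounded complex of finitely generated free $R$-modules whose homology is nonzero and of finite length.

\begin{theo}[Walker, VandeBogert]\label{total}
\leavevmode
\begin{enumerate}[(a)]
\item If $k$ has characteristic two, then $\rank P\geq2^c$.
\item If $H(P)$ is concentrated in one degree, then $\rank P\geq2^c$ in any characteristic. If equality holds, then $H(P)$ is the quotient of $R$ by a regular sequence of length $c$.
\end{enumerate}
\end{theo}

\begin{proof}
In characteristic different from two, part (b) is proved in \cite{Walker}. Part (a) is \cite[Theorem A]{V}; for modules it was obtained earlier in \cite{VW}. The proof in \cite{V} establishes the inequalities
\begin{equation}\label{tate}
2^c\,\ell(H(P))\leq\ell(H(P\otimes_RP))\leq\rank P\cdot\ell(H(P)).
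\end{equation}
The case of equality in characteristic two follows from (\ref{tate}) by Walker's argument, which we recall. We may assume that $P$ is the minimal resolution of a module $M$ and has rank $2^c$. Then $\ell(P\otimes M)=2^c\ell(M)\leq\ell(H(P\otimes M))$, so $P\otimes M$ has zero differential. In particular the ideal $I$ of entries of $P_1\to P_0$ annihilates $M$, and so $M\cong(R/I)^b$. Applying (a) to the minimal resolution of $R/I$ gives $b=1$. Finally $I/I^2=\Tor_1^R(M,M)=P_1\otimes M$ is free over $R/I$. Thus $I$ is generated by a regular sequence \cite{Vasconcelos}.
\end{proof}

\subsection{Hilbert functions}

We will need the following upper bound, see \cite{Chardin}.

\begin{lem}\label{hilbert}
Let $Y\subset\PP^n$ be a reduced subscheme of pure dimension $m$ and degree $\delta$. For all $\nu\geq0$ we have
\[
h^0(\OO_Y(\nu))\leq\delta\binom{\nu+m}{m}.
\]
\end{lem}

\begin{proof}
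This is clear for $m=0$. For $m>0$, a general hyperplane section $Y'$ is reduced by Bertini's theorem \cite{Jouanolou}, and $h^0(\OO_Y(-1))=0$. Hence $h^0(\OO_Y(\nu))\leq\sum_{j=0}^{\nu}h^0(\OO_{Y'}(j))$, and we conclude by induction.
\end{proof}

\section{The Rank Inequality}\label{sect.rank}

In this section, $G$ is a graded free complex over $S$ such that $H(G)$ is nonzero and annihilated by a power of $f$. We assume that the entries of its differentials have degree at most $w$. Monads satisfy this with $w=n$, and other values of $w$ will occur in Section \ref{sect.mf}. Put $c=\codim G$, so that $c\geq1$, and choose a prime $\fp$ of height $c$ in $\Supp H(G)$. It is minimal in the support of a graded module, hence homogeneous, and it contains $f$.

\subsection{(I) Ideals of minors}

\begin{lem}\label{minors}
There is an integer $D$ with $1\leq D\leq\frac12w\rank G$ such that $\fp$ contains a regular sequence of $c$ forms of degree $D$.
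\end{lem}

\begin{proof}
Let $r_i$ be the rank of $\partial_i$ over the fraction field of $S$, and let $\fa_i$ be the ideal of $r_i\times r_i$ minors of $\partial_i$, with $\fa_i=S$ if $r_i=0$. Since $H(G)$ is torsion, we have $r_i+r_{i+1}=\rank G_i$.

For a prime $\fq$, the bounded free complex $G_\fq$ is exact if and only if $G\otimes k(\fq)$ is exact. Ranks can only drop under specialization, so this happens if and only if $\partial_i\otimes k(\fq)$ has rank $r_i$ for every $i$. Therefore
\[
\Supp H(G)=\bigcup_iV(\fa_i).
\]
Choose $i$ with $\fa_i\subset\fp$. By the displayed equality, $\fa_i$ has height exactly $c$. It is a proper ideal generated by forms of degree at most $D=wr_i$, and $2r_i\leq\rank G$. The forms of degree $D$ in $\fa_i$ generate an ideal with the same radical as $\fa_i$. As $k$ is infinite, $c$ general such forms are a regular sequence.
\end{proof}

\subsection{(II) Generic generators of the prime}

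The complete intersection just found may have large multiplicity along $\fp$. The next lemma removes this multiplicity at a cost which is linear in $D$. The lower bound for Hilbert functions in its proof is that of Chardin and Philippon \cite{CP}. The device of playing it off against Lemma \ref{hilbert} is familiar from diophantine geometry, see \cite{AV}.

\begin{lem}\label{generators}
Let $\fp\subset S$ be a homogeneous prime of height $c\leq n$ which contains a regular sequence $g_1,\dots,g_c$ of forms of degree $D$. Put $m=n-c$ and $\sigma=c(D-1)$. If $\nu$ is an integer with
\[
\nu\geq D\qquad\text{and}\qquad\nu-\sigma+1>\frac{m\sigma}{\log2},
\]
then $\fp S_\fp$ is generated by the forms of degree at most $\nu$ in $\fp$.
\end{lem}

\begin{proof}
Let $\fb$ be the ideal generated by these forms. It contains the $g_i$, so $\fp$ is minimal over $\fb$. Let $\fq=\fb S_\fp\cap S$ be the corresponding primary component, which is homogeneous. We must show that $\lambda=\ell(S_\fp/\fq S_\fp)$ equals $1$.

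Choose a polynomial subring $A\subset S$ on $m+1$ general linear forms. Then $S/(g_1,\dots,g_c)$ is a finite free $A$-module with a homogeneous basis in degrees at most $\sigma$. Its quotient $S/\fq$ has rank $\lambda\delta$ over $A$, where $\delta$ is the degree of the variety defined by $\fp$. Hence the images of some $\lambda\delta$ of these basis elements are $A$-linearly independent in $S/\fq$. The hypothesis implies $\nu\geq\sigma$, and we obtain
\[
\dim_k(S/\fq)_\nu\geq\lambda\delta\binom{\nu-\sigma+m}{m}.
\]
On the other hand $\fb\subset\fq\subset\fp$, and these three ideals agree in degree $\nu$. So Lemma \ref{hilbert} gives $\dim_k(S/\fq)_\nu\leq\delta\binom{\nu+m}{m}$. It follows that
\[
\lambda\leq\prod_{j=1}^m\Bigl(1+\frac{\sigma}{\nu-\sigma+j}\Bigr)
\leq\exp\Bigl(\frac{m\sigma}{\nu-\sigma+1}\Bigr)<2.\qedhere
\]
\end{proof}

\subsection{(III) Deformations of $f$}

We now use the smoothness of $X$. It is classical that a smooth subvariety of dimension at least $n/2$ lies on no smooth hypersurface of very large degree. We need a version of this fact which involves only the generic point of the subvariety.

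\begin{lem}\label{singular}
Let $Y\subset X$ be an integral subvariety whose codimension $c$ in $\PP^n$ satisfies $2c\leq n$, and let $\fp$ be its homogeneous prime. Then the forms of degree less than $d$ in $\fp$ do not generate $\fp S_\fp$.
\end{lem}

\begin{proof}
Suppose that they do. Since $S_\fp$ is regular of dimension $c$, some $c$ of them, say $g_1,\dots,g_c$, generate $\fp S_\fp$. Consider the affine space $U=\bigoplus_iS_{d-\deg g_i}$ and the family of forms
\[
f_u=f+u_1g_1+\dots+u_cg_c,\qquad u\in U.
\]
The set of $u$ for which $f_u$ defines a smooth hypersurface is open and contains $0$, so it is dense in $U$. We will find a nonempty open subset of $U$ which is disjoint from it.

Renumber the variables so that $x_0\notin\fp$, and dehomogenize all forms with respect to $x_0$. Choose an affine open subset $V$ of $\{x_0\neq0\}$ such that $Y^\circ=Y\cap V$ is nonempty and smooth, and such that the ideal of $Y^\circ$ in $V$ is generated by the $g_i$. On $V$ we can write $f=\sum a_ig_i$ with regular functions $a_i$, and then
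\[
f_u=\sum_{i=1}^c(a_i+u_i)g_i.
\]
Let $W\subset Y^\circ\times U$ be the subscheme defined by the $c$ equations $a_i+u_i=0$. For $(y,u)\in W$, the function $f_u$ vanishes to order at least two at $y$. It is therefore enough to show that the image of $W\to U$ contains a nonempty open set.

Fix a closed point $y\in Y^\circ$. Since $\dim Y=n-c\geq c$, there are elements $z_1,\dots,z_c$ which form part of a regular system of parameters of $\OO_{Y,y}$. Polynomials of degree at most one surject onto $\OO_{Y,y}/\fm_y^2$, and $d-\deg g_i\geq1$. So we can choose $u\in U$ with
\[
a_i+u_i\equiv z_i\pmod{\fm_y^2}\qquad\text{for }1\leq i\leq c.
\]
Then $(y,u)\in W$, and the equations of $W$ have independent differentials along $Y^\circ$ at this point. By the Jacobian criterion, $W\to U$ is smooth, and hence open, in a neighbourhood of $(y,u)$.
\end{proof}

The three lemmas combine to show that a complex of small rank has small support.

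\begin{theo}\label{support}
Let $G$ be a graded free complex over $S$ whose differentials have entries of degree at most $w$, and whose homology is nonzero and annihilated by a power of $f$. If $\codim G\leq e$, then
\[
4d<n^2\,w\,\rank G.
\]
\end{theo}

\begin{proof}
Let $c$, $\fp$ and $D$ be as in Lemma \ref{minors}. It suffices to prove that $d<n^2D/2$.

If $c=1$, then $\fp=(f)$ because $X$ is integral. Thus $d\leq D<n^2D/2$.

Now let $c\geq2$, so that $n\geq2c\geq4$. By Lemma \ref{singular}, the conclusion of Lemma \ref{generators} fails for $\nu=d-1$. Hence one of its two hypotheses on $\nu$ fails. If it is the first, then again $d\leq D$. If it is the second, then
\[
d\leq(D-1)\Bigl(c+\frac{c(n-c)}{\log2}\Bigr)
\leq(D-1)\Bigl(\frac18+\frac1{4\log2}\Bigr)n^2<\frac{n^2D}{2},
\]
where we used $c\leq n/2\leq n^2/8$ and $c(n-c)\leq n^2/4$.
\end{proof}

\begin{theo}\label{main}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d$, and let $\cC$ be a nonzero object of $\Db(X)$. Assume one of the following:
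\begin{enumerate}[(a)]
\item the field $k$ has characteristic two;
\item at the generic point of some component of its support, $\cC$ has cohomology in only one degree. This holds, in particular, if $\cC$ is a sheaf.
\end{enumerate}
Then $\rho(\cC)\geq\min\{2^{e+1},\,4d/n^3\}$. In particular, $\rho(\cC)\geq2^{e+1}$ if $d\geq2^{e-1}n^3$.
\end{theo}

\begin{proof}
Let $G$ be a monad for $\cC$. By Lemma \ref{monad}, we have $\rank G=\rho(\cC)$, and Theorem \ref{support} applies with $w=n$. If $\codim G\leq e$, it gives $\rho(\cC)>4d/n^3$.

Otherwise every prime in $\Supp H(G)$ has height at least $e+1$. Let $\fq$ be the homogeneous prime of a component of $\Supp\cC$, chosen in case (b) as in the hypothesis. Then $G_\fq$ has nonzero homology of finite length over $S_\fq$, concentrated in one degree in case (b). Theorem \ref{total} gives $\rank G\geq2^{\dim S_\fq}\geq2^{e+1}$.
\end{proof}

\section{Complexes in Arbitrary Characteristic}\label{sect.complexes}

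Outside characteristic two, Theorem \ref{total}(a) is false by the examples of Iyengar and Walker \cite{IW}. Theorem \ref{support} is still available, and in this section we combine it with the fact that the generators of a monad occupy at most $n+1$ consecutive degrees.

\subsection{An exponential bound}

We test the monad against line bundles on a product of projective lines. This is the source of supernatural bundles in Boij--S\"oderberg theory \cite{ES}, and the pairing of free complexes with such bundles is studied in \cite{EE}.

\begin{lem}\label{roots}
Let $G$ be a minimal graded free complex over $S$ with $\codim G\geq e+1$. Suppose that its generators have degrees in $[0,n]$, and let $\rho_j$ be the number of generators of degree $j$. Then every real polynomial $q$ of degree $e$ with only real roots satisfies
\[
\rho_0\,|q(0)|\leq\sum_{j=1}^n\rho_j\,|q(j)|.
\]
\end{lem}

\begin{proof}
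Choose a linear subspace $\PP^e\subset\PP^n$ which misses the support of the homology of $\widetilde G$. Let $\pi\colon(\PP^1)^e\to\PP^e\subset\PP^n$ be the map given by multiplication of binary linear forms, so that $\pi^*\OO(1)=\OO(1,\dots,1)$. The complex $\widetilde G$ is locally split exact along $\PP^e$, so $\pi^*\widetilde G$ is exact. For $z\in\Z^e$ put $L_z=\OO(z_1-1,\dots,z_e-1)$. The K\"unneth formula gives
\[
h\bigl(L_z\otimes\pi^*\OO(-j)\bigr)=\prod_{i=1}^e|z_i-j|.
\]
The generators of degree $0$ span a subcomplex $G'\subset G$, which has zero differential by minimality. The quotient $G''=G/G'$ is free on the remaining generators. Since $\pi^*\widetilde G$ is exact, we have $h(L_z\otimes\pi^*\widetilde{G'})=h(L_z\otimes\pi^*\widetilde{G''})$. Bounding the right-hand side term by term, we find
\begin{equation}\label{multiaffine}
\rho_0\prod_{i=1}^e|z_i|\leq\sum_{j=1}^n\rho_j\prod_{i=1}^e|z_i-j|.
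\end{equation}
On a unit cube with integral vertices, both sides of (\ref{multiaffine}) are affine in each variable $z_i$ separately. The inequality holds at the vertices, so it holds on the cube, and therefore for all $z\in\mathbb{R}^e$. Now take the $z_i$ to be the roots of $q$.
\end{proof}

It remains to choose $q$. As in the study of zeros of high multiplicity of polynomials with small coefficients \cite{Krasikov}, we use a discrete orthogonal polynomial.

\begin{theo}\label{exponential}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\geq2^{e-1}n^3$, in any characteristic. Every nonzero object $\cC$ of $\Db(X)$ satisfies
\[
\rho(\cC)^2\geq\binom{n+e}{e}\Big/\binom{n}{e}.
\]
\end{theo}

\begin{proof}
The right-hand side is $\prod_{i=1}^e(n+i)/(n-e+i)\leq2^e$, so we may assume $\rho(\cC)\leq2^{e+1}$. By Theorem \ref{support}, a monad $G$ for $\cC$ then has $\codim G\geq e+1$. Twist $G$ so that its least generator degree is $0$. Then Lemma \ref{roots} applies, with $\rho_0\geq1$.

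Let $\Delta$ be the forward difference operator, and let
\[
t(x)=e!\,\Delta^e\left[\binom{x}{e}\binom{x-n}{e}\right]
\]
be the discrete Chebyshev polynomial of degree $e$ for the points $0,1,\dots,n-1$. Being an orthogonal polynomial, it has only real roots. By \cite[Section 2.8]{Szego},
\[
\sum_{x=0}^{n-1}t(x)^2=\frac{(n+e)!}{(2e+1)\,(n-e-1)!}.
\]
Since $\binom xe$ vanishes at $0,\dots,e-1$, only one term of the iterated difference survives at $x=-1$, and $|t(-1)|=(n+e)!/n!$.

Apply Lemma \ref{roots} to $q(x)=t(x-1)$. We get $|t(-1)|\leq\rho(\cC)\bigl(\sum_{x=0}^{n-1}t(x)^2\bigr)^{1/2}$, that is,
\[
\rho(\cC)^2\geq\frac{2e+1}{n-e}\cdot\frac{(n+e)!\,(n-e)!}{(n!)^2}
\geq\binom{n+e}{e}\Big/\binom{n}{e}.\qedhere
\]
\end{proof}

By Stirling's formula, the quotient of binomial coefficients is $(27/16)^{n/2-o(n)}$.

\subsection{Comparison with the total rank problem}

We show that some statement about total ranks of complexes, such as Theorem \ref{total}(a), is an unavoidable ingredient of (\ref{conj}), however large the degree may be.

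\begin{prop}\label{converse}
Suppose that, for every $n\geq2$, inequality (\ref{conj}) holds on all smooth hypersurfaces of sufficiently large degree in $\PP^n_k$. Then every graded free complex $C$ over $k[z_1,\dots,z_s]$, $s\geq1$, with nonzero homology of finite length satisfies $\rank C\geq2^{\lceil s/2\rceil}$.
\end{prop}

\begin{proof}
We may assume that $C$ is minimal, with generators in degrees $[0,t]$ for some $t\geq1$. Take coordinates $x_1,\dots,x_t,y_1,\dots,y_t,z_1,\dots,z_s$ on $\PP^n$, so that $n=2t+s-1$ and $e+1=t+\lceil s/2\rceil$. Let $d$ be large and invertible in $k$, and let $X$ be the smooth hypersurface defined by
\[
f=\sum_{i=1}^t(x_i^d-y_i^d)+\sum_{j=1}^sz_j^d.
\]
Let $K$ be the Koszul complex on $x_1-y_1,\dots,x_t-y_t$ over $k[x,y]$. The complex $G=C\otimes_kK$ is minimal, and its generators have degrees in $[0,2t]\subset[0,n]$.

For large $d$, the part $C_{\geq d}$ of $C$ in internal degrees at least $d$ is exact. So $G$ is quasi-isomorphic to
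\[
(C/C_{\geq d})\otimes_kk[x,y]/(x_1-y_1,\dots,x_t-y_t).
\]
This complex is annihilated by $f$, and its homology has dimension $t\geq1$. It therefore defines a nonzero object $\cC$ of $\Db(X)$, with monad $G$. Inequality (\ref{conj}) now reads $2^t\rank C\geq2^{t+\lceil s/2\rceil}$.
\end{proof}

\section{Extremal Sheaves and Matrix Factorizations}\label{sect.appl}

\subsection{The case of equality}

\begin{theo}\label{equality}
Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\geq2^{e-1}n^3$, in any characteristic. A coherent sheaf $\cF$ on $X$ satisfies $\rho(\cF)=2^{e+1}$ if and only if $\cF\cong\OO_Y(-a)$, where $Y$ is a subscheme of $X$ defined in $\PP^n$ by a regular sequence of forms $g_1,\dots,g_{e+1}$, and
\[
0\leq a\leq n-\sum_{i=1}^{e+1}\deg g_i.
\]
\end{theo}

\begin{proof}
If $\cF$ has this form, then the twisted Koszul complex on the $g_i$ is a monad for $\cF$, and it has rank $2^{e+1}$.

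Conversely, let $G$ be a monad for $\cF$ of rank $2^{e+1}$. Put $c=\codim G$, and note that $c\leq n$ since $\cF\neq0$. Theorem \ref{support} gives $c\geq e+1$. Let $\fp$ be a prime of height $c$ in $\Supp H(G)$. The complex $G_\fp$ is the direct sum of a contractible complex and the minimal resolution of the finite length module $H_0(G)_\fp$. By Theorem \ref{total}(b), we must have $c=e+1$, the contractible summand is zero, and the resolution is a Koszul complex. Hence $\rank G_i=\binom ci$ for all $i$.

In particular $H_0(G)=(S/(g_1,\dots,g_c))(-a)$ for some forms $g_i$ and some integer $a$. This module has codimension $c$, so the $g_i$ form a regular sequence. The other homology modules of $G$ have finite length, and $G$ has length $c\leq n$. By the acyclicity lemma \cite{PS}, they vanish. So $G$ is the minimal resolution of $H_0(G)$, which is the twisted Koszul complex. Its generator degrees range from $a$ to $a+\sum\deg g_i$, which gives the inequalities for $a$. Finally $Y\subset X$, because $f$ annihilates $\cF\cong\OO_Y(-a)$.
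\end{proof}

If $d$ is invertible in $k$, the Fermat hypersurface contains a linear space of codimension $e+1$ in $\PP^n$. Thus the bound $2^{e+1}$ in Theorem \ref{main} is attained in arbitrarily large degree.

\subsection{Matrix factorizations of small width}\label{sect.mf}

A graded matrix factorization $F$ of $f$ consists of finitely generated graded free $S$-modules and maps of degree zero
\[
F^0\xrightarrow{\ s^0\ }F^1\xrightarrow{\ s^1\ }F^0(d)
\]
whose two composites are multiplication by $f$. The modules $F^0$ and $F^1$ have the same rank, the \emph{size} of $F$. It is \emph{trivial} if it is a sum of twists of the factorizations $(1,f)$ and $(f,1)$. Every $F$ is the sum of a trivial factorization and a \emph{reduced} one, whose matrices have no nonzero constant entries \cite{Eisenbud}.

We define the \emph{width} of $F$ to be the least $w\geq0$ such that the degrees of the generators of $F^0$ and $F^1$ all lie in $[a,a+w]+d\Z$ for some integer $a$. For example, the Koszul factorization associated with a linear space in $X$ of codimension $e+1$ in $\PP^n$ has size $2^e$ and width at most $e+1$.

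\begin{lem}\label{cut}
Let $F\neq0$ be reduced, of size $r$ and width $w$. There is a minimal graded free complex $G$ of rank $2r$, with entries of degree at most $w$, on which multiplication by $f$ is null-homotopic.
\end{lem}

\begin{proof}
Note that $w<d$. After a twist we may take $a=0$. Fix homogeneous bases of $F^0$ and $F^1$, and put
\[
L=\bigoplus_{i\in\Z}L^i,\qquad L^{2j}=F^0(jd),\qquad L^{2j+1}=F^1(jd).
\]
The factorization gives maps $s\colon L^i\to L^{i+1}$ of degree zero with $s^2=f\tau$, where $\tau\colon L^i\to L^{i+2}$ is the identity on underlying modules. Let $L_q\subset L$ be the span of the basis elements with degrees in $[0,w]+qd$. Then $L=\bigoplus_qL_q$, and $\tau$ maps $L_q$ isomorphically onto $L_{q-1}$.

A map of degree zero sends a basis element to a combination of basis elements of the same or smaller degree. Hence $s=\sum_{j\geq0}s_j$ with $s_j(L_q)\subset L_{q-j}$, and each $s_j$ commutes with $\tau$. Comparing components in $s^2=f\tau$ gives
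\[
s_0^2=0,\qquad s_0s_1+s_1s_0=f\tau.
\]
Let $G$ be the complex $(L_0,s_0)$, with $G_i=L_0\cap L^{-i}$. Each basis element of $F^0\oplus F^1$ occurs exactly once in $L_0$, so $G$ has rank $2r$. It is minimal because $F$ is reduced, and its entries have degree at most $w$. The map $\tau^{-1}s_1$ is the required homotopy.
\end{proof}

\begin{theo}\label{mf}
Let $k$ have characteristic two, and let $f$ define a smooth hypersurface of degree $d$ in $\PP^n$. Every nontrivial graded matrix factorization of $f$ of width at most $d/(2^{e-1}n^2)$ has size at least $2^e$.
\end{theo}

\begin{proof}
Removing trivial summands increases neither the size nor the width, so we may assume that the factorization is reduced and nonzero. Let $r$ be its size and $w$ its width, and let $G$ be the complex of Lemma \ref{cut}. Its homology is nonzero and annihilated by $f$.

Suppose that $r<2^e$. Then $n^2w\rank G\leq n^2w\,2^{e+1}\leq4d$, so Theorem \ref{support} gives $\codim G\geq e+1$. Localize at a minimal prime of $\Supp H(G)$ and apply Theorem \ref{total}(a). We obtain $2r\geq2^{e+1}$, a contradiction.
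\end{proof}

\begin{remark}
Suppose that the hypersurface is singular along a locus of dimension $s\leq n-3$. By Bertini's theorem, its intersection with a general linear space of codimension $s+1$ is smooth. A reduced factorization restricts to a reduced factorization of the same size and width. So Theorem \ref{mf} remains valid with $n$ replaced by $n-s-1$, also in the definition of $e$. This is the dependence on the singular locus predicted in \cite{BGS}.
\end{remark}

\end{document}
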